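\documentclass[prd,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{booktabs,bm}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Exact limit on the nonresonant explanation for the $Y$ structures in the $e^+e^-\to J/\psi\pi^+\pi^-$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference of $\psi(4160)$, $\psi(4415)$ and a continuum was proposed as the origin of $Y(4260)$, and later of $Y(4320)$, on the basis of fits. We determine how well such an explanation can work at best. For a line shape built from Breit-Wigner amplitudes, the smallest uniform relative error with which interference can replace one resonance is exactly $2k/(1+k^2)$, where $k$ is a root of an explicit determinant. The minimum is taken over all couplings, phases and Dalitz-plot distributions, and over the masses and widths of the remaining resonances. The optimal amplitude is obtained in closed form. We also derive two-sided bounds for removing several resonances, and a lower bound on a finite energy range. One resonance together with $\psi(4160)$ and $\psi(4415)$ can reproduce the 2017 BESIII curve containing $Y(4220)$ and $Y(4320)$ to $17.4\%$. Between 3.8 and 4.6 GeV, no such amplitude does better than $14.9\%$ if a constant continuum is added, or $8.3\%$ if a cubic one is added.
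\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

BaBar reported $Y(4260)$ in $e^+e^-\to J/\psi\pi^+\pi^-$ in 2005 \cite{BaBar}. With much larger samples, BESIII found an asymmetric line shape and described it by two resonances, $Y(4220)$ and $Y(4320)$ \cite{BES17,BES22}. Table \ref{tab1} collects the measurements.

\begin{table}[htb]
\caption{Parameters of the structures seen in $e^+e^-\to J/\psi\pi^+\pi^-$.\label{tab1}}
\begin{tabular}{lcc}\toprule[1pt]
Experiment & Mass (MeV) & Width (MeV)\\\midrule[1pt]
BaBar \cite{BaBar} & $4259\pm8^{+2}_{-6}$ & $88\pm23^{+6}_{-4}$\\
BESIII \cite{BES17} & $4222.0\pm3.1\pm1.4$ & $44.1\pm4.3\pm2.0$\\
 & $4320.0\pm10.4\pm7.0$ & $101.4^{+25.3}_{-19.7}\pm10.2$\\
BESIII \cite{BES22} & $4221.4\pm1.5\pm2.0$ & $41.8\pm2.9\pm2.7$\\
 & $4298\pm12\pm26$ & $127\pm17\pm10$\\\bottomrule[1pt]
\end{tabular}
\end{table}

Alongside the charmonium and exotic assignments, there are explanations that need no new state. Some rely on the $D_s^*\bar D_s^*$ threshold \cite{vBR,Coito}. Chen, He and Liu showed that $\psi(4160)$ and $\psi(4415)$, interfering with a continuum, can fit the BaBar peak \cite{CHL}, and the idea was extended to other $Y$ structures in Ref.~\cite{CLLK}. Using the 2017 data, Chen, Liu and Matsuki found that $Y(4220)$ has to be added, but that interference then removes $Y(4320)$ \cite{CLM}. A recent review maintains this conclusion \cite{Review}.

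The status of $Y(4320)$ remains disputed. Reference \cite{vonDetten} obtains the asymmetry from the $D_1\bar D$ threshold (see also Ref.~\cite{Dong}), while the Dalitz-plot analysis of Ref.~\cite{Ermolina} keeps a $Y(4320)$ term.

All of these conclusions come from fits. A good fit provides one example, and a poor fit may only reflect a local minimum or a restrictive ansatz. It is known that different couplings can give exactly the same cross section \cite{Bukin,Malyshev,BaiChen}, but those solutions all have the same poles. The nonresonant explanation raises a different question: how closely can an amplitude with fewer new poles imitate a given line shape?

In this work we answer that question. The tools are Pick's interpolation theorem \cite{Pick,Sarason} and Chebyshev alternation, whose use with Blaschke products goes back to Akhiezer \cite{Akhiezer}. The construction of the approximant and the cumulative error bound are modeled on relative-error model reduction in system theory \cite{Glover,Green}. The singular-value lower bound follows Ref.~\cite{AAK}. What we add is the inclusion of established states, the proof of optimality for the cross section, the finite-range bound, and the link with the multiple solutions that experiments publish.

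Section \ref{sec2} contains the derivations. They are applied to the BESIII line shape in Sec.~\ref{sec3}, and Sec.~\ref{sec4} discusses their scope.

\section{The optimal interference amplitude for the $e^+e^-\to J/\psi\pi^+\pi^-$ process}\label{sec2}

Direct production and production through resonances give
\begin{equation}
\mathcal M(s)=\mathcal C(s)+\sum_j\frac{a_j}{s-s_j},\qquad \sigma=W(s)\,\|\mathcal M\|^2,\label{amp}
\end{equation}
where $s_j=m_j^2-im_j\Gamma_j$, and $W>0$ contains flux and phase space. The $a_j$ and $\mathcal C$ are vectors in the space of helicities and rescaled Dalitz variables, so any phases and any degree of coherence are allowed. An energy-dependent vertex adds a term that is regular at its pole, which we include in $\mathcal C$. We take $\mathcal C$ to be a polynomial and relax this at the end of the section.

The reduced line shape $f=\sigma/W$ is a nonnegative polynomial divided by $\prod_j|s-s_j|^2$. Conversely, factorizing the numerator shows that every such function comes from a coherent amplitude of the form (\ref{amp}). Coinciding poles are regarded as limits of distinct ones.

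Let the line shape to be explained be positive on the real axis. We can write it as $f=|A|^2$, with
\begin{equation}
A(s)=a\,\frac{\prod_{l=1}^{L}(s-\zeta_l)}{\prod_{j=1}^{M}(s-z_j)\prod_m(s-c_m)}\label{target}
\end{equation}
and all zeros and poles in the lower half plane. The distinct poles $z_j$ are the structures in question. The $c_m$ are poles that we keep fixed, such as a broad term representing the continuum. Let $y_1,\dots,y_N$ be the poles of the established states offered as an explanation. We assume that no $\zeta_l$ or $y_i$ equals a $z_j$, and that $L+N\ge M$.

An \emph{$n$-resonance amplitude} is an amplitude (\ref{amp}) with the poles $c_m$, the poles $y_i$, and at most $n$ further poles of arbitrary mass and width. Its line shape $\tilde f$ has the error
\begin{equation}
\varepsilon=\sup_s\big|\tilde f(s)/f(s)-1\big|,
\end{equation}
in which $W$ cancels. We denote by $E_n$ the infimum of $\varepsilon$ over all $n$-resonance amplitudes, with $s$ running over the real axis.

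Put $Q_z=\prod_j(s-z_j)(s-\bar z_j)$, and define $Q_\zeta$, $Q_y$ and, for the free poles, $q$ in the same way. Then
\begin{equation}
h\equiv\frac{\tilde f}{f}=\frac{Q_z\,U}{Q_\zeta\,Q_y\,q},\qquad \deg q\le 2n,\label{ratio}
\end{equation}
where $U$ is a real polynomial.

For $\mathrm{Im}\,w<0$ let $\beta_w(s)=(s-w)/(s-\bar w)$. This factor has modulus 1 on the real axis and less than 1 below it. A Blaschke product of degree $r$ is a product of $r$ such factors and a constant phase. We define
\begin{equation}
G=\prod_{l=1}^L\beta_{\zeta_l}\prod_{i=1}^N\beta_{y_i},\qquad G_j=G(z_j),
\end{equation}
and let $k_1\ge\dots\ge k_M$ be the positive roots of
\begin{equation}
\det\left[\frac{G_i\bar G_j-k^2}{z_i-\bar z_j}\right]_{i,j=1}^M=0.\label{det}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{With $k=k_M$, the cost of removing one resonance is}
\begin{equation}
E_{M-1}=\frac{2k}{1+k^2}.\label{main}
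\end{equation}
\emph{There is a Blaschke product $b$ of degree $r<M$ with $b(z_j)=k/G_j$, and the optimum is attained by}
\begin{equation}
\tilde A(s)=\frac{A(s)}{\sqrt{1+k^2}}\left[1-\frac{k}{G(s)\,b(s)}\right].\label{opt}
\end{equation}
\emph{The free poles of $\tilde A$ are the zeros of $b$.}
\medskip

We first state the standard facts that are needed \cite{Sarason}. Let $H^2$ be the Hardy space of the lower half plane, and let $B=\prod_j\beta_{z_j}$. The space $\mathcal H_B=H^2\ominus BH^2$ consists of the polynomials of degree below $M$ divided by $\prod_j(s-\bar z_j)$. Let $P_B$ be the orthogonal projector onto it. For bounded analytic $\varphi$, let $T_B[\varphi]$ be the operator $u\mapsto P_B(\varphi u)$ on $\mathcal H_B$. The following hold, also when $B$ has repeated zeros.

(a) $T_B[\varphi]$ is linear and multiplicative in $\varphi$, has norm at most $\sup|\varphi|$, and vanishes exactly when $B$ divides $\varphi$. If $\varphi$ and $B$ have no common zero, it has an inverse of the same form.

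(b) For a Blaschke product $b$, one has $T_B[b]\,T_B[b]^\dagger=1-P_BP_bP_B$ on $\mathcal H_B$.

(c) If $\|T_B[\varphi]\|=1$, exactly one analytic function $b$ with $|b|\le1$ satisfies $T_B[b]=T_B[\varphi]$. It is a Blaschke product of degree below $M$. This is Pick's theorem.

The functions $1/(s-\bar z_j)$ are eigenvectors of $T_B[G]^\dagger$ with eigenvalues $\bar G_j$, and their Gram matrix is proportional to $1/(z_i-\bar z_j)$. Hence the $k_j$ are the singular values of $T_B[G]$. They are positive by (a). They are below 1 by (b), because a nonzero element of $\mathcal H_B$ has fewer than $M$ zeros and so cannot be divisible by $G$.

\emph{Construction.} The operator $k\,T_B[G]^{-1}$ has norm 1, so (c) provides $b$. The product $\Theta=Gb$ has degree $\nu=L+N+r$, and $\Theta-k$ is divisible by $B$. In Eq.~(\ref{opt}), the factor $1-k/\Theta$ therefore cancels every pole $z_j$. Its own poles at the $\zeta_l$ are canceled by the zeros of $A$. Only the $c_m$, the $y_i$ and the zeros of $b$ remain. On the real axis $\Theta=e^{i\phi}$, so
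\begin{equation}
h_0\equiv\frac{|\tilde A|^2}{|A|^2}=1-\lambda\cos\phi(s),\qquad\lambda=\frac{2k}{1+k^2}.\label{ripple}
\end{equation}
Thus $E_{M-1}\le\lambda$.

\emph{Optimality.} The phase $\phi$ is monotonic and changes by $2\pi\nu$ along the real axis. Hence $h_0-1$ takes the values $\pm\lambda$ alternately at $2\nu$ points of $\mathbb R\cup\{\infty\}$. Suppose that an $(M-1)$-resonance amplitude has $\varepsilon<\lambda$. Then $h-h_0$ alternates in sign at those points, so it has at least $2\nu-1$ finite real zeros. By Eq.~(\ref{ratio}),
\begin{equation}
h-h_0=\frac{Q_z\,V}{Q_\zeta\,Q_y\,q_0\,q},\label{diff}
\end{equation}
where $V$ is a polynomial, $\deg q_0=2r$ and $\deg q\le2M-2$. The left side is bounded at infinity, so $\deg V\le2\nu-2$. Hence $V=0$, which contradicts the alternation. This proves Result 1.

For $M=1$ the answer can be read from a published fit. The multiple solutions for a line shape arise from replacing zeros $\zeta_l$ by $\bar\zeta_l$ \cite{Malyshev,BaiChen}. Each replacement divides $\mathcal R=\Gamma_{ee}\mathcal B$ of the resonance at $z$ by $|\beta_{\zeta_l}(z)|^2<1$. Since $k=|G(z)|$, we obtain
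\begin{gather}
k=\sqrt{\frac{\mathcal R_{\min}}{\mathcal R_{\max}}}\;\prod_{i=1}^N\rho_i,\label{simple}\\
\rho_i^2=\frac{(m^2-m_i^2)^2+(m\Gamma-m_i\Gamma_i)^2}{(m^2-m_i^2)^2+(m\Gamma+m_i\Gamma_i)^2}.\nonumber
\end{gather}
Here $\mathcal R_{\min}$ and $\mathcal R_{\max}$ are the extreme solutions, and $m_i,\Gamma_i$ belong to the established states. A resonance is thus easy to imitate when its multiple solutions differ widely, or when it overlaps an established state. Whether it lies between two such states does not enter.

\medskip\noindent\textbf{Result 2.} \emph{For every $0\le n<M$,}
\begin{equation}
k_{n+1}\le E_n\le\tanh\Big(2\sum_{j>n}\artanh k_j\Big).\label{many}
\end{equation}

For the lower bound, take an $n$-resonance amplitude with finite error $\varepsilon$. Let $b_1$ be the Blaschke product that vanishes at its free poles. By Eq.~(\ref{ratio}), $Gb_1h$ is analytic in the lower half plane and divisible by $B$. Therefore
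\[
\|T_B[G]\,T_B[b_1]\|=\|T_B[Gb_1(1-h)]\|\le\varepsilon .
\]
By (b), $T_B[b_1]^\dagger$ is isometric on a subspace of codimension at most $n$. So $T_B[G]^\dagger$ has norm at most $\varepsilon$ on a subspace of codimension at most $n$. The min-max principle gives $k_{n+1}\le\varepsilon$.

For the upper bound we repeat the construction. The function $(\Theta-k)/(1-k\Theta)$ is a Blaschke product divisible by $B$, and we write it as $BG'$. The amplitude $\tilde A$ again has the form (\ref{target}). Its zeros are those of $G'$, its fixed poles are the $c_m$ and $y_i$, and its removable poles are the zeros of $b$. Since $b$ divides $BG'+k$,
\begin{equation}
T_b[G']=-k\,T_b[B]^{-1},\qquad T_B[G]=k\,T_B[b]^{-1}.
\end{equation}
The operators $P_BP_bP_B$ and $P_bP_BP_b$ have the same nonzero eigenvalues. By (b), the singular values of $T_B[b]$ are then those of $T_b[B]$ together with $M-r$ ones. It follows that $T_b[G']$ has the singular values $k_1,\dots,k_r$.

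We continue until at most $n$ free poles remain. Each step uses a different $k_j$ with $j>n$. By Eq.~(\ref{ripple}), it multiplies $\sup h/\inf h$ by at most $\exp(4\artanh k_j)$. Finally, a suitable overall normalization gives
\begin{equation}
\varepsilon=\tanh\left(\tfrac12\ln\frac{\sup h}{\inf h}\right),\label{norm}
\end{equation}
which proves Result 2.

Measurements cover only a finite range $I=[s_0-\Delta,s_0+\Delta]$. The upper bounds above remain valid there, but the lower bounds do not, because an amplitude may improve inside $I$ at the price of a large error outside. To treat this case, define $v(s)$ by
\begin{equation}
s=s_0+\tfrac12\Delta\,(v+1/v),\qquad |v|\le1.
\end{equation}
Suppose that $A\sim s^{d_0}$ at large $s$, and allow a continuum of degree at most $d$, with $d>d_0$. With $p=2(d-d_0)-1$, put
\begin{equation}
F(v)=v^p\prod_{w\in\{\zeta_l,y_i\}}\frac{v-v(w)}{1-\overline{v(w)}\,v}\;\frac{v-\overline{v(w)}}{1-v(w)\,v}.
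\end{equation}
With $v_j=v(z_j)$ and $F_j=F(v_j)$, we form two Hermitian $M\times M$ matrices, of a type familiar from interpolation on an interval \cite{KN}:
\begin{equation}
\Pi^\pm_{ij}(k)=\frac{F_i\bar F_j-k^2}{1-v_i\bar v_j}\pm k\,\frac{F_i-\bar F_j}{v_i-\bar v_j}.\label{Pi}
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{Suppose that $\Pi^+(k_0)$ and $\Pi^-(k_0)$ are positive definite for some $k_0>0$. Then every $(M-1)$-resonance amplitude with a continuum of degree at most $d$ has an error of at least $2k_0/(1+k_0^2)$ on $I$. An error this large occurs at one of at most $p+2(L+N+M)$ energies, which are the same for all these amplitudes.}
\medskip

Let $k$ be the largest number for which an analytic function bounded by 1 in the unit disk takes the values $k/F_j$ at $v_j$ and $k/\bar F_j$ at $\bar v_j$. Then $0<k<1$. By Pick's theorem this function is unique, and it is a Blaschke product $b$ of the disk with degree $r\le2M-1$. Uniqueness implies that $b$ has real coefficients, so $b(1/v)=1/b(v)$.

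We first show that $k>k_0$. On the $r$-dimensional space $\mathcal H_b$ of the disk, $(\mathcal Ju)(v)=b(v)u(1/v)/v$ is a linear involution. One of its two eigenspaces has dimension below $M$. The space $\mathcal H_b$ contains
\[
u_j=\frac{1-\overline{b(v_j)}\,b(v)}{1-\bar v_jv},\qquad
\mathcal Ju_j=\frac{b(v)-\overline{b(v_j)}}{v-\bar v_j}.
\]
For one choice of sign, the $M$ functions $u_j\mp\mathcal Ju_j$ are therefore linearly dependent. Evaluating them at $v_i$ and multiplying by $F_i\bar F_j$ gives the matrix $\Pi^\pm(k)$, which is thus singular. But both matrices are concave in their argument and positive definite at 0 and at $k_0$. They are then positive definite on $[0,k_0]$, so $k>k_0$.

Now let $\Theta=Fb$, of degree $\nu=p+2L+2N+r$, and set
\[
h_0=1-\tfrac12\lambda\,(\Theta+1/\Theta),\qquad\lambda=\frac{2k}{1+k^2}.
\]
This function is invariant under $v\to1/v$, so it is a real rational function of $s$. It vanishes at $z_j$ and $\bar z_j$, where $\Theta=k$. Its poles are the images of the zeros of $\Theta$. As $s$ crosses $I$, the phase of $\Theta$ changes by $\pi\nu$ from a multiple of $\pi$. Hence $h_0-1$ equals $\pm\lambda$ alternately at $\nu+1$ energies.

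Let $r_0$ be the order of the zero of $b$ at $v=0$. Equation (\ref{diff}) holds again, now with $\deg q_0=r-r_0$. At infinity $h=O(s^{p+1})$ and $h_0=O(s^{p+r_0})$, so
\[
\deg V\le2L+2N+(r-r_0)-2+(p+1+r_0)=\nu-1.
\]
If $|h-1|<\lambda$ at all $\nu+1$ energies, then $h-h_0$ alternates in sign and $V$ has $\nu$ zeros. This is impossible, and Result 3 follows.

The bound is stable when the continuum is not a polynomial. Suppose that an amplitude $\mathcal M$ differs on $I$ by at most $\eta\|\mathcal M\|$ from one covered by Result 3, with $\eta<1$. The values of $\sup h/\inf h$ for the two amplitudes differ by at most a factor $\exp(4\artanh\eta)$. Equation (\ref{norm}) then gives
\begin{equation}
\varepsilon\ge\tanh\big(2\artanh k_0-2\artanh\eta\big).\label{stab}
\end{equation}

\section{Numerical result}\label{sec3}

The numbers below come from direct evaluation of these formulas, without a fit. We take as $f$ the coherent three-resonance curve of Ref.~\cite{BES17}, which has the form (\ref{target}) with $L=M=2$ and $d_0=-1$. The poles $z_1$ and $z_2$ are $Y(4220)$ and $Y(4320)$. The fixed pole $c$ is the broad component with mass 3812.6 MeV and width 476.9 MeV. For $\psi(4160)$ and $\psi(4415)$ we use $(m,\Gamma)=(4191.7,71.8)$ and $(4415.1,71.5)$ MeV \cite{BES08}, as in Ref.~\cite{CHL}.

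The four published solutions give, in eV,
\begin{align*}
\mathcal R_{Y(4220)}&=13.3,\ 9.2,\ 2.3,\ 1.6,\\
\mathcal R_{Y(4320)}&=21.1,\ 1.7,\ 13.3,\ 1.1.
\end{align*}
Their ratios fix the four numbers $|\beta_{\zeta_l}(z_j)|^2$. This determines each zero up to a twofold choice, which the published couplings of the broad component resolve. The inputs are listed in Table \ref{tab2}. As a check, these zeros predict that the relative phase of the two resonances changes by $159^\circ$ between the extreme solutions. The published phases give $160^\circ$.

\begin{table*}[htb]
\caption{Poles and zeros of the reference curve, and the established poles. The map $v$ refers to $3.8\le\sqrt s\le4.6$ GeV, so $s_0=17.8$ GeV$^2$ and $\Delta=3.36$ GeV$^2$. The notation $x\angle\theta$ means $xe^{i\theta}$.\label{tab2}}
\begin{tabular}{lcccc}\toprule[1pt]
$w$ & Value (GeV$^2$) & $v(w)$ & $\beta_w(z_1)$ & $\beta_w(z_2)$\\\midrule[1pt]
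$z_1$, $Y(4220)$ & $17.825-0.186i$ & $0.9462\angle89.57^\circ$ & & \\
$z_2$, $Y(4320)$ & $18.662-0.438i$ & $0.8743\angle75.27^\circ$ & & \\
$c$ & $14.536-1.818i$ & & & \\
$\zeta_1$ & $17.655-0.343i$ & $0.9030\angle92.46^\circ$ & $0.4165\angle114.9^\circ$ & $0.7937\angle32.4^\circ$\\
$\zeta_2$ & $18.797-0.752i$ & $0.7932\angle73.21^\circ$ & $0.8327\angle{-74.2^\circ}$ & $0.2854\angle{-150.3^\circ}$\\
$y_1$, $\psi(4160)$ & $17.570-0.301i$ & $0.9142\angle93.91^\circ$ & $0.5089\angle86.6^\circ$ & $0.8347\angle26.9^\circ$\\
$y_2$, $\psi(4415)$ & $19.493-0.316i$ & $0.8972\angle59.94^\circ$ & $0.9605\angle{-21.2^\circ}$ & $0.7485\angle{-33.9^\circ}$\\\bottomrule[1pt]
\end{tabular}
\end{table*}

Multiplying the entries in the last two columns gives
\[
G_1=0.1695\angle106.2^\circ,\qquad G_2=0.1415\angle{-124.8^\circ}.
\]
If one resonance is removed while the other keeps its mass and width, then $k=|G_j|$. The cost is $33.0\%$ for removing $Y(4220)$ and $27.7\%$ for removing $Y(4320)$.

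The scenario of Ref.~\cite{CLM} also lets the remaining resonance move. With $\rho^2=|\beta_{z_1}(z_2)|^2=0.7010$, Eq.~(\ref{det}) becomes
\begin{align*}
k_1k_2&=|G_1G_2|=0.02399,\\
k_1^2+k_2^2&=\frac{|G_1|^2+|G_2|^2-2(1-\rho^2)\,\mathrm{Re}\,(G_1\bar G_2)}{\rho^2}\\
&=0.08245.
\end{align*}
Thus $k_1=0.273$, $k_2=0.0877$ and
\begin{equation}
E_1=17.4\%.
\end{equation}
The optimal amplitude is Eq.~(\ref{opt}) with $b=(1\angle62^\circ)\,\beta_w$ and $w=(17.878-0.580i)$ GeV$^2$. Its single new resonance has $m=4228$ MeV and $\Gamma=137$ MeV. The best uniform imitation therefore uses a state much broader than $Y(4220)$.

With no new resonance at all, as in Ref.~\cite{CHL}, we find $33.0\%\le E_0\le63\%$. The lower value holds because admitting $Y(4320)$ can only reduce the error, and the upper value is Eq.~(\ref{many}).

Next we restrict the comparison to $3.8\le\sqrt s\le4.6$ GeV. The continuum now consists of the broad pole $c$, with a free coupling, plus any polynomial of degree $d$. Here $p=2d+1$, and
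\[
F_1=v_1^{\,p}\,(0.1645\angle99.3^\circ),\quad F_2=v_2^{\,p}\,(0.1311\angle{-139.5^\circ}).
\]
Table \ref{tab3} lists the entries of $\Pi^\pm(k_0)$. Every row has a positive diagonal and $\Pi_{11}\Pi_{22}>|\Pi_{12}|^2$, so Result 3 applies.

\begin{table}[htb]
\caption{The matrices (\ref{Pi}), in units of $10^{-3}$.\label{tab3}}
\begin{tabular}{cccrrr}\toprule[1pt]
$d$ & $k_0$ & Sign & $\Pi_{11}$ & $\Pi_{22}$ & $|\Pi_{12}|$\\\midrule[1pt]
0 & 0.075 & $+$ & 175.6 & 22.74 & 61.2\\
  &       & $-$ & 179.4 & 41.06 & 80.7\\
1 & 0.062 & $+$ & 149.8 & 22.68 & 48.0\\
  &       & $-$ & 147.3 & 9.85 & 36.4\\
2 & 0.051 & $+$ & 122.8 & 4.61 & 22.0\\
  &       & $-$ & 124.5 & 11.38 & 27.0\\
3 & 0.042 & $+$ & 102.7 & 4.80 & 14.7\\
  &       & $-$ & 101.6 & 2.46 & 14.4\\\bottomrule[1pt]
\end{tabular}
\end{table}

When one pole is held fixed, we have $M=1$, and $k_0$ may be taken up to
\[
\sqrt{|F_j|^2+\kappa^2}-\kappa,\qquad\kappa=\frac{(1-|v_j|^2)\,|\mathrm{Im}\,F_j|}{2\,|\mathrm{Im}\,v_j|},
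\]
where $j$ labels the removed resonance. Table \ref{tab4} collects the results. For a free resonance and $d=0$, the best possible error on the measured range lies between $14.9\%$ and $17.4\%$. The exact value on the whole axis is therefore not an artifact of unmeasured energies.

\begin{table}[htb]
\caption{The error, in percent, of the best amplitude containing $\psi(4160)$, $\psi(4415)$ and one further resonance. The last column is exact on the whole axis and is an upper bound on the finite range.\label{tab4}}
\begin{tabular}{lccccc}\toprule[1pt]
Further & \multicolumn{4}{c}{Lower bound, 3.8--4.6 GeV} & Whole\\
resonance & $d=0$ & $d=1$ & $d=2$ & $d=3$ & axis\\\midrule[1pt]
$Y(4320)$, fixed & 30.1 & 27.1 & 24.3 & 21.9 & 33.0\\
$Y(4220)$, fixed & 20.0 & 15.1 & 11.8 & 9.5 & 27.7\\
Any $m$ and $\Gamma$ & 14.9 & 12.3 & 10.1 & 8.3 & 17.4\\\bottomrule[1pt]
\end{tabular}
\end{table}

These numbers describe the central published curve and are not statistical significances. The uncertainty of $\mathcal R_{\min}$ alone changes $|G_2|$ by about $15\%$ of its value. A $\psi(4415)$ width of 110 MeV would lower $|G_2|$ by $10\%$ of its value. Our bounds also do not contradict the good fit of Ref.~\cite{CLM}, since most of the points used there have errors above $10\%$.

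The bounds do show what precision settles the question. If the reference curve is correct, every one-resonance amplitude with a cubic continuum misses it by at least $8.3\%$ at one of at most 19 fixed energies. With $2\%$ errors at those energies, this is a displacement of more than four standard deviations. For comparison, the statistical errors of Ref.~\cite{BES22} at 4.2187, 4.3583 and 4.4156 GeV are $2.7\%$, $4.4\%$ and $4.6\%$.

\section{Conclusion and discussion}\label{sec4}

Earlier work showed by example that interference can imitate a $Y$ structure \cite{CHL,CLLK,CLM}. We have found the exact limit of this mechanism for any line shape of Breit-Wigner form. The cost of removing one resonance is given by Eq.~(\ref{main}), and the amplitude that attains it by Eq.~(\ref{opt}). When the other poles stay fixed, Eq.~(\ref{simple}) gives the cost from the masses, widths and multiple solutions alone.

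For the BESIII curve, interference can replace $Y(4320)$ only approximately. An error of $17.4\%$ can be reached. No choice of mass, width, couplings, phases or Dalitz-plot distributions, with a continuum up to cubic order, brings it below $8.3\%$. Dispensing with $Y(4220)$ instead costs more than $21\%$. The nonresonant explanation thus predicts a minimum departure from the two-resonance curve, which is comparable to a few times the present point errors.

Two limitations remain. First, we have compared line shapes and have not reanalyzed the data, so we do not claim that the measurements already exclude the scenario of Ref.~\cite{CLM}. Second, the lower bounds cover threshold singularities only through the parameter $\eta$ of Eq.~(\ref{stab}). A pronounced $D_1\bar D$ threshold effect \cite{vonDetten} remains an alternative to a second pole.

The derivation does not depend on the final state. It applies equally to the interference explanations proposed for $\psi(2S)\pi^+\pi^-$ and $h_c\pi^+\pi^-$ \cite{CLLK,CLM}, and to any other cross section described by overlapping resonances.

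\end{document}
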